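# Which tiling spaces fiber over the torus?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun and Williams proved that a space of tilings of $\mathbb R^d$ with finite local complexity is a fiber bundle over the torus. We replace their hypotheses by a necessary and sufficient condition, valid for every aperiodic tiling space of finite dimension, and we classify the bundle structures transverse to the orbits. No local complexity, minimality or ergodicity assumption is made. It follows that aperiodic tiling spaces of finite local complexity that are homotopy equivalent, or return equivalent, are homeomorphic. We also construct a strictly ergodic, strongly expansive space of tilings by coloured unit squares that has totally disconnected transversal and is not a Cantor bundle over the torus. This disproves a conjecture of Frank and Sadun.

## 1. Introduction

### Setting

An *$\mathbb R^d$-space* is a compact metric space $\Omega$ with a continuous action $(\omega,v)\mapsto\omega+v$. It is *aperiodic* if the action is free. We use the sup norm on $\mathbb R^d$ and write $B_r=(-r,r)^d$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

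The main examples are tiling spaces in the general sense of [FS], where $T+v$ is the tiling $T$ with the origin moved to $v$. Two tilings are $\varepsilon$-close if their tiles within distance $1/\varepsilon$ of the origin correspond, with labels and supports $\varepsilon$-close. Tiles need not meet face to face, and they may have infinitely many shapes and orientations. FLC means finite local complexity with respect to translations.

A *transversal* is a closed set $\Xi\subset\Omega$ meeting every orbit such that $(\xi,v)\mapsto\xi+v$ is an open embedding of $\Xi\times B_r$ for some $r>0$. If $\Xi$ is totally disconnected, then $\dim\Omega=d$.

Following [FS], $\Omega$ is *strongly expansive* if there is $\varepsilon>0$ with this property: whenever $h$ is a homeomorphism of $\mathbb R^d$ fixing $0$ and $\operatorname{dist}(\omega+v,\omega'+h(v))<\varepsilon$ for all $v$, we have $\omega=\omega'+v_0$ with $|v_0|<\varepsilon$.

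### Previous results

* Sadun and Williams [SW] proved that every FLC tiling space is a bundle over $\mathbb T^d$ with totally disconnected fiber, and is homeomorphic to the suspension of a $\mathbb Z^d$-subshift.
* For $d=1$, the cohomology classes realized by fibrations are described by Schwartzman's theorem [Sc]. For $d\ge2$, Julien and Sadun [JS] realized classes with invertible ergodic average by shape changes, assuming minimality and unique ergodicity. Clark and Sadun [CS] obtained torus fibrations of FLC spaces in this way. Without unique ergodicity, they require a representing form that is pointwise close to a constant invertible matrix. A related test for cocycles is given in [MM].
* Frank and Sadun [FS, §3] conjectured that a tiling space is homeomorphic to an FLC space if and only if it is strongly expansive and has totally disconnected transversal. This would extend [SW] to all such spaces. They proved it for $d=1$, and for spaces homeomorphic to one with finitely many shapes of two-tile patches.
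* Return equivalence (defined in §5) is known to imply homeomorphism for minimal spaces when $d=1$ [AO], for toroidal solenoids [CHL], and for minimal FLC spaces with arbitrarily small cocycles [CS]. Small cocycles need not exist [CS].

### New results

For a continuous map $p:\Omega\to\mathbb T^k$, let $F_p:\Omega\times\mathbb R^d\to\mathbb R^k$ be the continuous lift of $p(\omega+v)-p(\omega)$ with $F_p(\omega,0)=0$. It is a *cocycle*:
$$F(\omega,v+w)=F(\omega,v)+F(\omega+v,w).$$
The maps homotopic to $p$ are the maps $p+g$ with $g:\Omega\to\mathbb R^k$ continuous. So a homotopy changes $F_p$ by a bounded function.

Call a cocycle $F$ *proper* if $\inf_\omega|F(\omega,v)|\to\infty$ as $|v|\to\infty$, and call $p$ proper if $F_p$ is. This depends only on the class of $p$ in $\check H^1(\Omega;\mathbb Z^k)$. We say that $\Omega$ *has a proper class* if $L\circ F_p$ is proper for some $k$, some $p:\Omega\to\mathbb T^k$ and some linear $L:\mathbb R^k\to\mathbb R^d$. Such pairs $(L,p)$ represent the elements of $\check H^1(\Omega;\mathbb R^d)$.

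A map $p:\Omega\to\mathbb T^d$ is a *transverse fibration* if every $F_p(\omega,\cdot)$ is a homeomorphism of $\mathbb R^d$, that is, if every orbit covers the torus. Such a map is a fiber bundle, and it exhibits $\Omega$ as the suspension of a $\mathbb Z^d$-action. For aperiodic spaces with totally disconnected transversal, the transverse fibrations are exactly the bundle projections to $\mathbb T^d$ with totally disconnected fiber (Lemma 2).

**Theorem A.** *Let $\Omega$ be an aperiodic $\mathbb R^d$-space of finite covering dimension.*

*(a) $\Omega$ admits a transverse fibration if and only if it has a proper class.*

*(b) A map $p:\Omega\to\mathbb T^d$ is homotopic to a transverse fibration if and only if it is proper. This fibration is unique up to a homeomorphism of $\Omega$ of the form $\omega\mapsto\omega+s(\omega)$ with $s$ continuous.*

*If aperiodicity is dropped, a proper class still yields a transverse fibration of a finite cover of $\Omega$.*

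The hypotheses of [SW] give one way to produce a proper class. The edge vectors of the triangulated tiles generate a group $\Lambda$, and there is an isomorphism $\iota:\Lambda\to\mathbb Z^k$. Choose a vertex $v_0$ of $T$, put $a_T(v)=\iota(v-v_0)$ on vertices, and extend affinely over simplices. Then $p(T)=a_T(0)\bmod\mathbb Z^k$ is well defined and continuous, and $LF_p(T,v)=v$, where $L$ extends $\iota^{-1}$.

**Theorem B.** *Let $\Omega$ and $\Omega'$ be aperiodic $\mathbb R^d$-spaces with totally disconnected transversals. Suppose $\Omega'$ has a proper class, as it does if it is an FLC tiling space or the suspension of a $\mathbb Z^d$-action. Then every homotopy equivalence $\Omega\to\Omega'$ is homotopic to a homeomorphism. If $\Omega$ and $\Omega'$ are return equivalent, they are homeomorphic.*

In particular, continuously orbit equivalent free $\mathbb Z^d$-actions on the Cantor set have homeomorphic suspensions.

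**Theorem C.** *For every $d\ge2$ there is a space of tilings of $\mathbb R^d$ by translates of finitely many coloured unit cubes that is aperiodic, minimal, uniquely ergodic and strongly expansive, has totally disconnected transversal, and has no proper class. It is not a bundle over $\mathbb T^d$ with totally disconnected fiber, and it is not homeomorphic to any FLC tiling space.*

So the Frank–Sadun conjecture fails in every dimension $d\ge2$. For aperiodic spaces, Theorem A supplies exactly the missing hypothesis.

**Corollary D.** *An aperiodic, strongly expansive $\mathbb R^d$-space with totally disconnected transversal is homeomorphic to an FLC tiling space if and only if it has a proper class.*

The constructions in [SW], [JS] and [CS] use cocycles that are nearly linear on large scales. A proper cocycle is only known to be a quasi-isometry on each orbit. We approximate it by homeomorphisms on large boxes, glue these with the Edwards–Kirby theorem [EK], and use Szabó's towers [Sz] to do so equivariantly in a bounded number of steps. For a single map, this kind of rescaling and gluing is familiar from Sullivan [Su] and Tukia–Väisälä [TV]. The fibrations obtained are topological; we do not claim smoothness along orbits.

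## 2. Preliminaries

**Lemma 1.** *Let $\Omega$ be aperiodic, $Z$ a compact metric space, and $h,h':Z\to\Omega$ continuous.*

*(a) If $h'=h+s$ with $s:Z\to\mathbb R^d$ bounded, then $s$ is continuous.*

*(b) If $\Omega$ has a totally disconnected transversal and $h,h'$ are homotopic, then such an $s$ exists. In particular, the path components of $\Omega$ are its orbits.*

*Proof.* (a) If $z_i\to z$, then by freeness every limit point of $s(z_i)$ equals $s(z)$.

(b) The open sets $\Xi+v+B_r$ cover $\Omega$. The endpoints of a path in one of them differ by a translation of size less than $2r$. Subdivide the homotopy, using uniform continuity and a Lebesgue number of this cover. ∎

**Lemma 2.** *Let $p$ be a transverse fibration. Then $p$ is proper, and there is a continuous $\mathbb R^d$-action $\oplus$ on $\Omega$ with*
$$\omega+v=\omega\oplus F_p(\omega,v),\qquad p(\omega\oplus w)=p(\omega)+w.$$
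*Hence $p$ is the bundle projection of the suspension of the $\mathbb Z^d$-action $\oplus$ on $p^{-1}(0)$.*

*If $\Omega$ is aperiodic with totally disconnected transversal, then a map $\Omega\to\mathbb T^d$ is a transverse fibration if and only if it is a bundle projection with totally disconnected fiber.*

*Proof.* Let $G(\omega,\cdot)$ be the inverse of $F_p(\omega,\cdot)$. Inversion is continuous in $\operatorname{Homeo}(\mathbb R^d)$, so $G$ is jointly continuous. Thus $G$ is bounded on each $\Omega\times\overline B_r$, which says that $p$ is proper. Put $\omega\oplus w=\omega+G(\omega,w)$. This is an action by the cocycle identity, and $(x,w)\mapsto x\oplus w$ identifies the suspension with $\Omega$.

Now assume the hypotheses of the last statement. A nondegenerate continuum in a fiber of a transverse fibration would contain arbitrarily small nondegenerate continua, and a small continuum lies in one orbit. But an orbit meets a fiber in a countable set. So the fibers are totally disconnected.

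Conversely, a bundle $p$ with totally disconnected fiber has homotopy lifting and unique path lifting. Fix $\omega$, and lift $w\mapsto p(\omega)+w$ to $\lambda:\mathbb R^d\to\Omega$ with $\lambda(0)=\omega$. By Lemma 1, $\lambda(w)=\omega+G(w)$ with $G$ continuous. Uniqueness of lifts gives $F_p(\omega,G(w))=w$ and $\lambda(F_p(\omega,v))=\omega+v$. So $G$ is inverse to $F_p(\omega,\cdot)$. ∎

By compactness and the cocycle identity, every continuous cocycle satisfies $|F(\omega,v)|\le C(|v|+1)$ for some $C$.

**Lemma 3.** *Let $F:\Omega\times\mathbb R^d\to\mathbb R^d$ be a continuous proper cocycle. There is $K\ge1$ such that every map $f=F(\omega,\cdot)$ is surjective and satisfies*
$$K^{-1}|v-w|-K\le|f(v)-f(w)|\le K|v-w|+K.\tag{1}$$

*Proof.* We have $f(v)-f(w)=F(\omega+w,v-w)$, which gives the upper bound.

Fix $z\in\mathbb R^d$. On a large sphere $|v|=r$, neither $f(v)-f(-tv)$ nor $f(v)-tz$ vanishes for any $t\in[0,1]$. So, as a map from this sphere to $\mathbb R^d\setminus\{0\}$, $f-z$ is homotopic to the odd map $f(v)-f(-v)$. By Borsuk's theorem, $f-z$ has a zero in the ball. Thus $f$ is surjective.

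By properness there is $\rho$, independent of $\omega$, such that $|f(v)-f(w)|\le1$ implies $|v-w|\le\rho$. Divide the segment from $f(v)$ to $f(w)$ into steps of length at most $1$, and take preimages of the division points. This gives $|v-w|\le\rho(|f(v)-f(w)|+1)$. ∎

**Lemma 4.** *Given $K$ and $\varepsilon>0$, the following holds for all large $R$. For every $f:\mathbb R^d\to\mathbb R^d$ satisfying (1) and $f(0)=0$, there is a $K$-bi-Lipschitz homeomorphism $h$ of $\mathbb R^d$ with $h(0)=0$ and $|h-f|<\varepsilon R$ on $\overline B_{6KR}$.*

*Proof.* Suppose $f_i$ are counterexamples with $R_i\to\infty$. A subsequence of the maps $f_i(R_iv)/R_i$ converges on $\mathbb Q^d$. By (1), it converges uniformly on bounded sets to a $K$-bi-Lipschitz map $h$. The image of $h$ is closed, and it is open by invariance of domain. So $h$ is a homeomorphism. The maps $R_ih(v/R_i)$ then contradict the choice of $f_i$. ∎

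## 3. A gluing lemma with parameters

We use the following theorem of Černavskii and Edwards–Kirby [EK, Theorem 5.1], valid in every dimension. Spaces of embeddings carry the compact-open topology.

> Let $U\subset\mathbb R^d$ be open and $C\subset U$ compact. There are a neighbourhood $\mathcal N$ of the inclusion $\iota$ in $\operatorname{Emb}(U,\mathbb R^d)$, a compact set $D\subset U$, and a continuous map $\mathcal N\times[0,1]\to\operatorname{Emb}(U,\mathbb R^d)$, $(k,t)\mapsto k_t$, such that $k_0=k$, $k_1|_C=\mathrm{id}$, $k_t=k$ off $D$, and $\iota_t=\iota$.

The embeddings $k$ and $k_t$ agree on the boundary of a relatively compact open neighbourhood of $D$ in $U$. Comparing Brouwer degrees shows that they have the same image. So $k\circ k_t^{-1}$ extends by the identity to a homeomorphism $\Phi(k,t)$ of $\mathbb R^d$, supported in $k(D)$. It depends continuously on $(k,t)$ in the uniform metric, and
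$$\Phi(k,0)=\mathrm{id},\qquad\Phi(k,1)|_C=k|_C,\qquad\Phi(\iota,t)=\mathrm{id}.\tag{2}$$
In particular, $\Phi(k,t)$ is uniformly close to the identity for all $t$ when $k$ is uniformly close to $\iota$.

The point of the next lemma is that $\delta$ does not depend on $V$, $O$ or $A$.

**Lemma 5.** *For $0<\eta<1$ and $\varepsilon>0$ there is $\delta=\delta(\eta,\varepsilon)>0$ with the following property. Suppose that:*

* *$V$ is a metric space and $O\subset V\times\mathbb R^d$ is open;*
* *$k:O\to\mathbb R^d$ is continuous, each $k_x=k(x,\cdot)$ is injective, and $|k_x(z)-z|\le\delta$;*
* *$A\subset V\times\overline B_3$ is closed, and $\{x\}\times(z+\overline B_\eta)\subset O$ for all $(x,z)\in A$.*

*Then there is a continuous family $(\varphi_x)_{x\in V}$ of homeomorphisms of $\mathbb R^d$ with $|\varphi_x(z)-z|\le\varepsilon$ everywhere and $\varphi_x(z)=k_x(z)$ on a neighbourhood of $A$.*

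*Proof.* Fix a finite set $S$ with $\overline B_3\subset S+\overline B_{\eta/4}$, and put $N=|S|$. Fix numbers $\eta/4<\rho_1<\dots<\rho_{N+1}<\eta/2$. For nonempty $I\subset S$ put
$$C_I=I+\overline B_{\rho_{|I|}},\qquad U_I=I+B_{\rho_{|I|+1}},$$
and let $\Phi_I$ be as in (2) for this pair. Note that
$$J\subsetneq I\ \Longrightarrow\ U_J\subset C_I.\tag{3}$$
These choices depend only on $d$ and $\eta$.

For $s\in S$, the set
$$A_s=\{x:(x,z)\in A\text{ for some }z\in s+\overline B_{\eta/4}\}$$
is closed. It lies in the open set $V_s=\{x:\{x\}\times(s+\overline B_{\eta/2})\subset O\}$. Choose a continuous $u_s:V\to[0,1]$ with support in $V_s$ and equal to $1$ near $A_s$.

For $I\subset S$, let $\gamma_I(x)$ be the length of the set of $\tau\in(0,1)$ for which $\{s:u_s(x)>\tau\}=I$. The functions $\gamma_I$ are continuous and sum to $1$. For each $x$, the sets $I$ with $\gamma_I(x)>0$ form a chain, so there are at most $N+1$ of them. Put $t_I=\min(1,(N+1)\gamma_I)$. Then for each $x$ some $t_I(x)$ equals $1$. The support of $t_I$ lies in $V_I=\bigcap_{s\in I}V_s$, and $k_x$ is defined on $U_I$ for $x\in V_I$.

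Start with $\varphi_x=\mathrm{id}$, and run through the nonempty sets $I\subset S$ in order of nonincreasing size. At step $I$, for $x\in V_I$, replace $\varphi_x$ by
$$\varphi_x\circ\Phi_I\big(\varphi_x^{-1}\circ k_x|_{U_I},\,t_I(x)\big).$$
For other $x$, leave $\varphi_x$ unchanged. The family stays continuous, since nothing changes where $t_I=0$. There are fewer than $2^N$ steps, and the maps $\Phi_I$ are fixed. So if $\delta$ is small in terms of $d,\eta,\varepsilon$, every step is defined and the result is $\varepsilon$-close to the identity.

Suppose $t_I(x)=1$ and $I\ne\emptyset$. After step $I$ we have $\varphi_x=k_x$ on $C_I$. A later step $J$ with $t_J(x)>0$ has $J\subsetneq I$. By (3), the embedding fed to $\Phi_J$ is then the inclusion, so this step does not change $\varphi_x$. Thus $\varphi_x=k_x$ on $C_I$ at the end.

Finally, if $u_s(x)=1$, then $s$ belongs to every $I$ with $t_I(x)>0$. Hence $\varphi_x=k_x$ on $s+B_{\rho_1}$ for all $x$ near $A_s$. These sets cover a neighbourhood of $A$. ∎

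## 4. Proof of Theorem A

The "only if" statements follow from Lemma 2.

Suppose $LF_p$ is proper. By Lemma 3 it has a linear lower bound, while $F_p$ has a linear upper bound. So $L'F_p$ is proper for every $L'$ near $L$. As in [SW], take $L'$ rational and clear denominators. The resulting integer matrix $M$ gives a proper map $M\circ p:\Omega\to\mathbb T^d$.

From now on, let $p:\Omega\to\mathbb T^d$ be proper, with $K$ as in Lemma 3. We must straighten $p$.

### Step 1. An auxiliary $\mathbb Z^d$-action

Let
$$E=\{(\omega,z)\in\Omega\times\mathbb R^d:p(\omega)=z\bmod\mathbb Z^d\},\qquad P(\omega,z)=z.$$
The map $P$ is proper. The groups $\mathbb R^d$ and $\mathbb Z^d$ have commuting actions on $E$:
$$(\omega,z)+v=(\omega+v,\,z+F_p(\omega,v)),\qquad n(\omega,z)=(\omega,z+n).$$
With $\psi(z)=\max(0,1-|z|)$, define $b:E\to\mathbb R^d$ by
$$b(\xi)=-\frac{\int v\,\psi(P(\xi+v))\,dv}{\int\psi(P(\xi+v))\,dv}.$$
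By Lemma 3, the open set $\{v:|P(\xi+v)|<1\}$ is nonempty, has uniformly bounded diameter, and is bounded locally uniformly in $\xi$. So $b$ is well defined and continuous. It satisfies $b(\xi+v)=b(\xi)+v$.

Put $X=b^{-1}(0)$. Then $(x,v)\mapsto x+v$ is a homeomorphism $X\times\mathbb R^d\to E$. For $x\in X$, the origin lies in the convex hull of the set above, so $|P(x)|\le K'$ for a constant $K'$. Thus $X$ is compact. It has finite dimension, being a subset of $\Omega\times\mathbb R^d$.

Write $E_x=x+\mathbb R^d$. The group $\mathbb Z^d$ permutes these orbits: $nE_x=E_{n*x}$, where $n*x=nx-b(nx)$. This defines a continuous $\mathbb Z^d$-action on $X$. It is free if $\Omega$ is aperiodic, because then $nx=x+v$ forces $v=0$ and hence $n=0$.

Let $\mathbb Z^d$ act on $X\times\mathbb R^d$ by $n(x,z)=(n*x,z+n)$. This action is free, proper and cocompact.

### Step 2. Boxes

Let $R$ be a positive integer, to be chosen later. Put $\Gamma=\mathbb Z^d$ if $\Omega$ is aperiodic, and $\Gamma=8R\mathbb Z^d$ otherwise. We claim that there are open sets $V_1,\dots,V_m\subset X$ and points $c_j\in\mathbb Z^d$, with $m\ge2$ *independent of $R$*, such that:

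* **(M1)** for each $j$, the $\Gamma$-translates of $V_j\times(c_j+B_{4R})$ are pairwise disjoint;
* **(M2)** the $\Gamma$-translates of all the sets $V_j\times(c_j+B_R)$ cover $X\times\mathbb R^d$.

If $\Gamma=8R\mathbb Z^d$, take the pairs $(X,c)$ with $c\in-R\{0,\dots,7\}^d$. In the aperiodic case we use Szabó's theorem on topological Rokhlin dimension [Sz, Definition 2.1 and §5]:

> For a free $\mathbb Z^d$-action on a compact metric space $X$ of finite dimension, there is $l$ with the following property. For every $N$ there are open sets $U_0,\dots,U_l$ such that the sets $a*U_i$, $a\in\{0,\dots,N-1\}^d$, are pairwise disjoint for each fixed $i$, and all of them together cover $X$.

Take $N=8R$ and all pairs $(U_i,c)$ with $c$ as before. Property (M1) holds because $n*U_i$ misses $U_i$ for $0<|n|<8R$. For (M2), any point of $X\times\mathbb R^d$ can be translated into $X\times[0,1)^d$, and then into some $U_i\times(-a+[0,1)^d)$. This set lies in one of the sets $U_i\times(c+B_R)$.

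### Step 3. Local coordinates

Fix $\varepsilon_0\in(0,1)$. We claim that for large $R$ the space $X$ is covered by $\dim X+1$ open sets $Y$, each carrying a family of homeomorphisms $h_x:E_x\to\mathbb R^d$ $(x\in Y)$ with two properties. First, the map $v\mapsto h_x(x+v)$ is locally independent of $x$. Second,
$$|h_x(\xi)-P(\xi)|\le\varepsilon_0R\quad\text{whenever }|h_x(\xi)|\le5R\text{ or }|P(\xi)|\le5R.\tag{4}$$

Indeed, since $|P|\le K'$ on $X$, Lemma 4 gives for each $x$ a $K$-bi-Lipschitz homeomorphism $h$ with $h(0)=0$ and $|h(v)-P(x+v)|<\varepsilon_0R$ on $\overline B_{6KR}$. The same $h$ works for all nearby $x$. If $R\ge K+K'$, either condition in (4) forces $|v|\le6KR$, where $\xi=x+v$. Finally, by Ostrand's theorem [O], every finite open cover of $X$ has an open refinement that is a union of $\dim X+1$ families of pairwise disjoint sets. Let the sets $Y$ be the unions of these families.

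Now replace each $V_j$ by its intersections with the sets $c_j*Y$. This multiplies $m$ by $\dim X+1$ and preserves (M1) and (M2). We may therefore assume that each $(-c_j)*V_j$ lies in one set $Y$. The number $m$ is still independent of $R$ and $\varepsilon_0$.

We can now fix the constants. Put $\eta=1/m$ and $\varepsilon_m=1/4$, and define
$$\varepsilon_{j-1}=\tfrac12\min\big(\varepsilon_j,\ \delta(\eta,\varepsilon_j/2)\big),\qquad j=m,\dots,1.$$
Then choose $R$ large enough for this $\varepsilon_0$. By cocompactness, there are compact sets $Z_j\subset V_j$ for which (M2) still holds with $Z_j$ in place of $V_j$.

### Step 4. Induction

Let $O\subset X\times\mathbb R^d$ be open and $\Gamma$-invariant. An *$\varepsilon$-chart* on $O$ is a continuous, injective, $\Gamma$-equivariant map $e:O\to E$ with
$$e(x,z)\in E_x,\qquad|P(e(x,z))-z|\le\varepsilon R.$$
Let $A_j(r)$ be the union of the $\Gamma$-translates of the sets $Z_i\times(c_i+\overline B_{rR})$ with $i\le j$. It is closed. Put $r_j=2-j/m$.

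We show by induction that there is an $\varepsilon_j$-chart on a neighbourhood of $A_j(r_j)$. For $j=0$ take the empty chart.

Let $e$ be an $\varepsilon_{j-1}$-chart on $O\supset A_{j-1}(r_{j-1})$. Conjugating by $c_j\in\mathbb Z^d$, we may assume $c_j=0$. On $O\cap(V_j\times B_{4R})$ put $k_x(z)=h_x(e(x,z))$. By (4),
$$|k_x(z)-z|\le(\varepsilon_{j-1}+\varepsilon_0)R\le\delta(\eta,\varepsilon_j/2)\,R.$$
Let $A=A_{j-1}(r_j)\cap(V_j\times\overline B_{3R})$. Since $r_j+\eta=r_{j-1}$ and $3+\eta<4$, Lemma 5 applies after rescaling by $R$. It gives homeomorphisms $\varphi_x$ that are within $\varepsilon_jR/2$ of the identity and equal to $k_x$ near $A$. Define
$$e'(x,z)=h_x^{-1}(\varphi_x(z))\qquad\text{on }V_j\times B_{4R}.$$
This map is continuous and injective. By (4), $|P(e'(x,z))-z|\le\varepsilon_jR$. Also $e'=e$ on an open neighbourhood $N_A$ of $A$.

Choose an open set $W$ with $Z_j\subset W\subset\overline W\subset V_j$. The compact set $(\overline W\times\overline B_{3R})\setminus N_A$ misses $A_{j-1}(r_j)$. Remove all its $\Gamma$-translates from $O$. What remains is an invariant open neighbourhood $O'$ of $A_{j-1}(r_j)$, and
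$$e=e'\quad\text{on }O'\cap(W\times B_{3R}).\tag{5}$$
Define $\tilde e$ to be $e$ on $O'$ and $e'$ on $W\times B_{2R}$, and extend it equivariantly. By (M1) and (5), $\tilde e$ is well defined and continuous on an invariant open neighbourhood of $A_j(r_j)$, and it satisfies the required estimate.

It remains to check injectivity. If $\tilde e(x,z)=\tilde e(x,z')$, then $|z-z'|\le2\varepsilon_jR<R$. If both points lie in $O'$, then $z=z'$. Otherwise, by symmetry and equivariance, we may assume $(x,z)\in W\times B_{2R}$. Both points then lie in $W\times B_{3R}$. There $\tilde e$ agrees with $e'$ wherever it is defined, by (M1) and (5). So again $z=z'$. This completes the induction.

### Step 5. Conclusion

By (M2), $A_m(1)=X\times\mathbb R^d$, so we have a chart $e:X\times\mathbb R^d\to E$. The estimate on $P\circ e$ shows that $e$ is a proper map. Each $e(x,\cdot):\mathbb R^d\to E_x$ has closed image, and has open image by invariance of domain, so it is onto. Hence $e$ is a homeomorphism.

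Let $H:E\to\mathbb R^d$ be the second coordinate of $e^{-1}$. It restricts to a homeomorphism on each $E_x$, and $H(n\xi)=H(\xi)+n$ for $n\in\Gamma$.

If $\Gamma=8R\mathbb Z^d$, then $H/(8R)$ induces a transverse fibration of the finite cover $E/\Gamma$ of $\Omega$.

If $\Gamma=\mathbb Z^d$, then $H-P$ descends to a continuous map $g:\Omega\to\mathbb R^d$. For $\xi$ above $\omega$ we have $F_{p+g}(\omega,v)=H(\xi+v)-H(\xi)$. So $p+g$ is a transverse fibration.

For uniqueness, let $p$ and $p+g$ both be transverse fibrations, and let $\oplus$ be the action associated with $p$. Put $\tau(\omega)=\omega\oplus g(\omega)$. Then $p\circ\tau=p+g$ and
$$\tau(\omega+v)=\tau(\omega)\oplus F_{p+g}(\omega,v).$$
So $\tau$ maps each orbit bijectively to itself, and it is a homeomorphism of the stated form. ∎

## 5. Proofs of Theorem B and Corollary D

**Homotopy equivalences.** Let $h:\Omega\to\Omega'$ have homotopy inverse $h'$. By Lemma 1 there are continuous maps $a,a',s$ with
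$$h(\omega+v)=h(\omega)+a(\omega,v),\qquad h'(\omega'+w)=h'(\omega')+a'(\omega',w),\qquad h'h(\omega)=\omega+s(\omega).$$
Freeness gives $a'(h(\omega),a(\omega,v))=v+s(\omega+v)-s(\omega)$. Since $s$ is bounded and $a'$ is bounded on each $\Omega'\times\overline B_r$, the cocycle $a$ is proper.

By Theorem A, $\Omega'$ has a transverse fibration $p'$. Let $\oplus$ be its action. The cocycle $F_{p'h}(\omega,v)=F_{p'}(h(\omega),a(\omega,v))$ is proper. By Theorem A again, $p=p'h+g$ is a transverse fibration for some continuous $g:\Omega\to\mathbb R^d$.

The map $\tilde h(\omega)=h(\omega)\oplus g(\omega)$ is homotopic to $h$, and
$$\tilde h(\omega+v)=\tilde h(\omega)\oplus F_p(\omega,v).$$
So $\tilde h$ maps each orbit bijectively onto an orbit. Being a homotopy equivalence, it induces a bijection of path components, which are the orbits. Thus $\tilde h$ is a continuous bijection of compact metric spaces, hence a homeomorphism.

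**Return equivalence.** The spaces are *return equivalent* if there are clopen subsets $U,U'$ of their transversals, each meeting every orbit, and a homeomorphism $\phi:U\to U'$ conjugating the return dynamics. The last condition means that
$$\phi(\omega+v)=\phi(\omega)+c(\omega,v)\qquad\text{whenever }\omega,\ \omega+v\in U,$$
with $c$ continuous, and likewise for $\phi^{-1}$. By compactness, $c(\omega,v)$ is bounded when $v$ is. It suffices to construct a homotopy equivalence.

The set $\mathcal R(\omega)=\{v:\omega+v\in U\}$ is uniformly discrete and varies continuously with $\omega$. By compactness there is $\rho$ such that it always meets $B_\rho$. Let $\lambda_\omega$ be the probability vector on $\mathcal R(\omega)$ proportional to $\max(0,\rho-|v|)$. For $v_0\in\mathcal R(\omega)\cap B_\rho$ put
$$h(\omega)=\phi(\omega+v_0)+\sum_{v\in\mathcal R(\omega)}\lambda_\omega(v)\,c(\omega+v_0,v-v_0).$$
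By freeness $c$ satisfies the cocycle identity, so $h(\omega)$ does not depend on $v_0$, and $h$ is continuous. Moreover, $h(\omega)$ is a translate of $\phi(\omega+v_0)$ by a uniformly bounded vector.

Construct $h'$ from $\phi^{-1}$ in the same way. Then $h'h$ and $hh'$ move every point by a uniformly bounded translation. By Lemma 1(a) these translations are continuous, so both maps are homotopic to the identity. This proves Theorem B. ∎

**Proof of Corollary D.** If $\Omega$ is homeomorphic to an FLC tiling space, that space has dimension $d$. By [SW] and Lemma 2, $\Omega$ has a proper class.

Conversely, a proper class gives a transverse fibration $p$, whose fiber $X_0=p^{-1}(0)$ is totally disconnected. We show that the $\mathbb Z^d$-action $\oplus$ on $X_0$ is expansive.

Let $\varepsilon$ be a constant of strong expansivity, and suppose $\operatorname{dist}(x\oplus n,x'\oplus n)<\delta$ for all $n\in\mathbb Z^d$. If $\delta$ is small, then $\operatorname{dist}(x\oplus w,x'\oplus w)<\varepsilon$ for all $w\in\mathbb R^d$. Apply strong expansivity with $h=F_p(x',\cdot)^{-1}\circ F_p(x,\cdot)$. We get $x=x'+v_0=x'\oplus n$, where $n=F_p(x',v_0)$ lies in a fixed finite subset of $\mathbb Z^d$. The action is free and $X_0$ is compact, so $n=0$ if $\delta$ is small.

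An expansive action on a totally disconnected compact metric space is a subshift. Its suspension $\Omega$ is a space of face-to-face tilings by marked cubes. ∎

## 6. Proof of Theorem C

The example is a Sturmian-type coding of a pair of Furstenberg's skew shifts.

### The construction

Fix $\alpha,\alpha'$ with $1,\alpha,\alpha'$ rationally independent, and fix an irrational $\beta\in(0,1)$. For $\theta=(x,y,a,b)\in\mathbb R^4$ and $n\in\mathbb Z$ put
$$x_n=x+na+\tbinom n2\alpha,\qquad y_n=y+nb+\tbinom n2\alpha',\qquad a_n=a+n\alpha,\qquad b_n=b+n\alpha'.$$
Tile the plane by the unit squares with corners $(u,n)$, where $n\in\mathbb Z$ and $u\in x_n+\mathbb Z$. Here and below, "corner" means lower left corner. Give the square at $(u,n)$ the *state*
$$(y_n+\beta u,\ \ y_n+\beta u+a_n,\ \ y_n+\beta u+b_n)\in\mathbb T^3.$$
The positions and states depend only on $\theta\in\mathbb T^4$.

Call $\theta$ *regular* if no coordinate of any state is $0$ or $\frac12$. Almost every $\theta$ is regular. For regular $\theta$, colour each square by recording which half circle, $(0,\frac12)$ or $(\frac12,1)$, contains each coordinate of its state. This gives a tiling $T(\theta)$ with eight colours.

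Let $\mathcal Y$ be the closure of the set of these tilings, and let $\Omega_2$ be the compact space of all translates of tilings in $\mathcal Y$. For $d>2$, put $\Omega_d=\Omega_2\times\Sigma^{d-2}$, where $\Sigma$ is a Sturmian space of tilings by coloured unit intervals.

### Dynamical properties

Moving the origin to $(t,0)$ replaces $\theta$ by $(x-t,y+\beta t,a,b)$. Moving it to $(0,1)$ replaces $\theta$ by $(x_1,y_1,a_1,b_1)$. The first operation is an irrational linear flow on each torus where $(a,b)$ is constant. The second covers a minimal rotation of the $(a,b)$-torus. So this action of $\mathbb R\times\mathbb Z$ on $\mathbb T^4$ is free, minimal and uniquely ergodic.

Each $T\in\mathcal Y$ is *compatible* with some $\theta\in\mathbb T^4$: its squares are placed according to $\theta$, and each state coordinate lies in the closed half circle named by the colour. Along a row, successive states differ by $(\beta,\beta,\beta)$. Any two distinct points of the circle are moved into opposite open half circles by some multiple of $\beta$. Therefore:

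**(∗)** One row, with its colours, determines $\theta$, and hence the positions of all the squares.

Compatibility is a closed relation, so it defines a continuous equivariant map $\mathcal Y\to\mathbb T^4$. The fiber over a regular $\theta$ is the single point $T(\theta)$. These points are dense in $\mathcal Y$, and the regular parameters have full measure. Hence $\Omega_2$ is aperiodic, minimal and uniquely ergodic.

Let $\Xi$ be the transversal of tilings with a corner at the origin. On a connected subset of $\Xi$ the colours of row $0$ are constant. By (∗), all positions are then constant, and so all colours are constant. Thus $\Xi$ is totally disconnected. All these properties pass to the product $\Omega_d$.

For strong expansivity, let $T,T'\in\Omega_d$ satisfy $\operatorname{dist}(T+v,T'+h(v))<\varepsilon$ for all $v$, with $\varepsilon$ small. For a cube $Q$ of $T$ and a point $v\in Q$, there is a unique cube $Q+D$ of $T'$ with $|D-(h(v)-v)|<\varepsilon$, and it has the colour of $Q$. By continuity, $D=D(Q)$ does not depend on $v\in Q$. So the values of $D$ on touching cubes differ by less than $2\varepsilon$. Also $|D(Q_0)|<\varepsilon$ for a cube $Q_0$ containing $0$.

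Consecutive cubes in a row differ by exactly the first basis vector, so $D$ is constant along the row of $Q_0$. Hence $T$ and $T'+D(Q_0)$ share a coloured row. By (∗), their cubes have the same positions. Each $D(Q)-D(Q_0)$ is therefore a difference of two corners of $T$, so it is zero or has norm at least $1$. Moving along chains of touching cubes shows that it is always zero. Thus $T=T'+D(Q_0)$, and $\Omega_d$ is strongly expansive.

### The obstruction

**Proposition 6.** *For every continuous $p:\Omega_2\to\mathbb T^k$ there is a constant $C$ such that, for infinitely many positive integers $q$, some tiling $T$ satisfies*
$$|F_p(T,(q^2,0))|\le Cq.$$

This finishes the proof of Theorem C. A proper class on $\Omega_d$ would give a proper map $\Omega_d\to\mathbb T^d$, as at the start of §4. By Lemma 3, its restriction to a slice $\Omega_2\times\{\sigma\}$ would contradict the proposition. The remaining assertions follow from Lemma 2 and Corollary D.

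*Proof.* We deform a tiling around a loop that slides row $q$ by $q^2$ units, and show that the cocycle changes by only $O(q)$.

*Normalization.* Since $\Xi$ is compact and totally disconnected, $p|_\Xi$ lifts to a continuous map into $\mathbb R^k$. Extend the lift to $\Omega_2$ and subtract it from $p$. This changes $F=F_p$ by a bounded function, so we may assume $p|_\Xi=0$. Then $F(T,v)\in\mathbb Z^k$ whenever $0$ and $v$ are corners of $T$. By uniform continuity there is $r$ such that, for $T\in\Xi$ and a corner $v$ with $|v|\le3$, the value $F(T,v)$ depends only on $v$ and the pattern of $T$ in $B_r$. Put $r'=r+3$.

*Recolouring one square.* There is a constant $C_0$ with the following property.

**(†)** Suppose $T,T'\in\Xi$ differ only in the colour of the square with corner $c$, and let $v$ be any corner. Then $\Delta(v)=F(T,v)-F(T',v)$ has norm at most $C_0$. It vanishes if both $0$ and $v$ are at distance greater than $r'$ from $c$.

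Indeed, the cocycle identity gives $\Delta(v)=\Delta(v')$ for corners with $|v-v'|\le3$ and $|v-c|>r+1$. The complement of $c+\overline B_{r'}$ in the plane is connected, so any two corners in it are joined by a chain of such steps. Thus $\Delta$ is constant on these corners. Every other corner is a bounded distance from one of them, so $\Delta$ differs from this constant by a uniformly bounded amount. Since $\Delta(0)=0$, (†) follows.

*A loop of parameters.* By Dirichlet's theorem there are infinitely many $q\ge r'$ for which $|q\beta-\ell|<1/q$ for some integer $\ell$. Necessarily $0\le\ell\le q$. Fix such $q$ and $\ell$.

Set $x=0$, and give the label $(n,j)$ to the square with corner $(x_n+j,n)$. Its three state coordinates lift to affine functions of $(y,a,b)\in\mathbb R^3$ with linear parts
$$(1,n\beta,n),\qquad(1,n\beta+1,n),\qquad(1,n\beta,n+1).$$
Since $\beta$ is irrational, no two of these vectors are parallel, even as $n$ varies. Changing $j$ adds a nonzero multiple of $\beta$ to the function. So the planes on which these functions take values in $\frac12\mathbb Z$ are all distinct. Their pairwise intersections form a countable family of lines.

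Choose $(y,a,b)$ on none of the planes, and such that the line through it in the direction $(0,q,-\ell)$ misses all of these lines. Almost every point will do. Put
$$\theta(s)=(0,\,y,\,a+qs,\,b-\ell s),\qquad0\le s\le1.$$
This is a loop in $\mathbb T^4$, based at a regular point, and it is regular for all but countably many $s$. At each $s$, the tilings $T(\theta(s'))$ with $\theta(s')$ regular have one-sided limits $T_s^\pm\in\Xi$. The two limits coincide if $\theta(s)$ is regular. Otherwise they differ in the colour of exactly one square.

Along the loop, row $n$ slides at speed $nq$. Let $v(s)$ be the corner of the square labelled $(q,0)$, so that $v(1)-v(0)=(q^2,0)$. When $\theta(s)$ is regular, put
$$J(s)=F(T(\theta(s)),v(s))\in\mathbb Z^k.$$
Since $T(\theta(1))=T(\theta(0))$, the cocycle identity gives
$$J(1)-J(0)=F\big(T(\theta(0))+v(0),\,(q^2,0)\big).\tag{6}$$
The function $J$ is integer valued and has one-sided limits $F(T_s^\pm,v(s))$ everywhere. So it is a step function with finitely many jumps. By (†), each jump has norm at most $C_0$. A jump can occur only when a square changes colour while its corner is within $r'$ of $0$ or of $v(s)$.

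*Counting the jumps.* Fix one of the two reference points, $0$ or $v(s)$. Fix one of the at most $2r'+1$ rows within distance $r'$ of it, say row $n$. Then $|n|\le2q$, so the state coordinates of each square in this row move at speed at most
$$|n|\,|q\beta-\ell|+q\le3q.$$
During a time interval of length $\tau$, such a square therefore changes colour at most $3(6q\tau+1)$ times.

Relative to the reference point, the row slides at constant speed at most $r'q$. So at most $r'q+2r'+1$ of its corners ever come within $r'$ of that point, and each does so during a single time interval. At any time at most $2r'+1$ of them are that close, so these intervals have total length at most $2r'+1$. The row thus accounts for at most
$$18q(2r'+1)+3(r'q+2r'+1)$$
jumps.

Summing over the rows and the two reference points gives $|J(1)-J(0)|\le Cq$, with $C$ independent of $q$. By (6), this proves the proposition. ∎

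## References

[AO] J. Aarts and L. Oversteegen, Matchbox manifolds, in *Continua (Cincinnati, 1994)*, Dekker, 1995.

[CHL] A. Clark, S. Hurder and O. Lukina, Classifying matchbox manifolds, *Geom. Topol.* 23 (2019); arXiv:1311.0226.

[CS] A. Clark and L. Sadun, Small cocycles, fine torus fibrations, and a $\mathbb Z^2$ subshift with neither, *Ann. Henri Poincaré* 18 (2017), 2301–2326.

[EK] R. D. Edwards and R. C. Kirby, Deformations of spaces of imbeddings, *Ann. of Math.* 93 (1971), 63–88.

[FS] N. P. Frank and L. Sadun, Fusion tilings with infinite local complexity, *Topology Proc.* 43 (2014); arXiv:1201.3911.

[JS] A. Julien and L. Sadun, Tiling deformations, cohomology, and orbit equivalence of tiling spaces, *Ann. Henri Poincaré* 19 (2018); arXiv:1506.02694.

[MM] K. M. Madden and N. G. Markley, Non-singular cocycles and piecewise linear time changes, *Acta Math. Univ. Comenianae* 66 (1997), 1–20.

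[O] P. A. Ostrand, Dimension of metric spaces and Hilbert's problem 13, *Bull. Amer. Math. Soc.* 71 (1965), 619–622.

[Sc] S. Schwartzman, Asymptotic cycles, *Ann. of Math.* 66 (1957), 270–284.

[Su] D. Sullivan, Hyperbolic geometry and homeomorphisms, in *Geometric Topology*, Academic Press, 1979, 543–555.

[SW] L. Sadun and R. F. Williams, Tiling spaces are Cantor set fiber bundles, *Ergodic Theory Dynam. Systems* 23 (2003), 307–316.

[Sz] G. Szabó, The Rokhlin dimension of topological $\mathbb Z^m$-actions, *Proc. London Math. Soc.* 110 (2015); arXiv:1308.5418.

[TV] P. Tukia and J. Väisälä, Lipschitz approximation and quasiconformal extension, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 6 (1981), 303–342.
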